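\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\K}{\mathbb K}
\newcommand{\nil}{\mathfrak n}
\newcommand{\h}{\mathfrak h}
\newcommand{\g}{\mathfrak g}
\newcommand{\M}{\mathcal N}
\newcommand{\Orb}{\mathcal O}
\newcommand{\Sch}{\mathcal S}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Global hypoellipticity on nilmanifolds]{On the global hypoellipticity of invariant vector fields on nilmanifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

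\begin{abstract}
Let $X_1,\dots,X_r$ be invariant vector fields on a compact nilmanifold. When must a distribution with smooth derivatives along the $X_i$ be smooth? We disprove the answer conjectured by Cygan and Richardson and find the correct one: the system must be Diophantine on the base torus, and no conjugate of the Lie algebra it generates may lie in a proper rational subspace. The operator $\sum X_i^2$ is globally hypoelliptic if and only if these conjugates are uniformly Diophantine. It follows that globally hypoelliptic $\R^3$-actions exist in every step, and that deciding global hypoellipticity is equivalent to Hilbert's tenth problem over~$\Q$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The problem}

A system $X_1,\dots,X_r$ of real vector fields on a compact connected manifold is \emph{globally hypoelliptic} (GH) if every distribution $u$ with $X_1u,\dots,X_ru$ smooth is itself smooth. Likewise the operator
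\[
\Delta=-(X_1^2+\dots+X_r^2)
\]
is GH if $u$ is smooth whenever $\Delta u$ is. Both properties are tied to the equation
\begin{equation}\label{eq:div}
X_1u_1+\dots+X_ru_r=f,
\end{equation}
which for $r=1$ is the cohomological equation of a flow. Every \emph{invariant distribution}, that is, every distribution annihilated by all the $X_i$, is an obstruction to solving it.

For constant vector fields on a torus, global hypoellipticity amounts to a Diophantine condition \cite{GW}. We consider the corresponding question on a nilmanifold $\M=\Gamma\backslash N$. Here $N$ is a connected, simply connected, $k$-step nilpotent Lie group and $\Gamma$ is a lattice. The vector fields belong to the Lie algebra $\nil$, whose descending central series is $\nil=\nil_1\supset\dots\supset\nil_k$. We write $\h$ for the subalgebra generated by $X_1,\dots,X_r$. Rationality always refers to the $\Q$-span of $\log\Gamma$.

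The case of one vector field is settled by the work of Flaminio and Forni \cite{FF}: for $k\ge2$, every minimal nilflow has infinitely many independent invariant distributions. Several vector fields, however, can form a GH system. Their characterization goes back to Cygan and Richardson \cite{CR1,CR2}, whose conjecture is recorded in \cite[Conjecture 5.1]{Da} and \cite[Conjecture 3]{DTW}. We state it as follows.

\begin{conjecture}
The system is GH if and only if its projection to the torus $\Gamma[N,N]\backslash N$ is GH and, for $2\le j\le k$, no non-zero rational linear form on $\nil_j/\nil_{j+1}$ vanishes on the image of $\h\cap\nil_j$.
\end{conjecture}

As noted in \cite{Da,DTW}, it would follow that an $\R^r$-action by translations can have a GH operator $\Delta$ only if $r\ge k$. We show that this is false for $r=3$ and all $k\geq4$, and we solve the characterization problem for all nilmanifolds.

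\subsection{Main results}

Fix a rational basis $E_1,\dots,E_n$ of $\nil$ and declare it orthonormal. Let $\Lambda\subset\nil^*$ be the lattice of linear forms which are integral on $\log\Gamma$.

\begin{definition}
We consider three conditions on $\h$.
\begin{itemize}
\item[(I)] No conjugate $\Ad(x)\h$, $x\in N$, lies in a proper rational subspace of $\nil$.
\item[(D$_0$)] There are $c,\tau>0$ such that $\|m|_{\h}\|\ge c\|m\|^{-\tau}$ for all non-zero $m\in\Lambda$ vanishing on $\nil_2$.
\item[(D)] For each compact $K\subset N$ there are $c,\tau>0$ such that
\[
\|m|_{\Ad(x)\h}\|\ge c\|m\|^{-\tau}\qquad\text{for all }m\in\Lambda\setminus\{0\},\ x\in K.
\]
\end{itemize}
\end{definition}

Condition (D$_0$) is the usual Diophantine condition on the torus. Clearly (D) implies (I) and (D$_0$).

\begin{theorem}\label{th:dist}
The multiples of the Haar measure are the only invariant distributions on $\M$ if and only if \textup{(I)} holds.
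\end{theorem}

\begin{theorem}\label{th:system}
The system $X_1,\dots,X_r$ is GH if and only if \textup{(I)} and \textup{(D$_0$)} hold.
\end{theorem}

Thus no small divisors beyond those of the torus affect the system. They do affect its sum of squares.

\begin{theorem}\label{th:laplace}
The following are equivalent:
\begin{itemize}
\item[(a)] the operator $\Delta$ is GH;
\item[(b)] equation \eqref{eq:div} has a smooth solution for every $f\in C^\infty(\M)$ of zero average;
\item[(c)] the natural map $H^*(\h,\mathbb C)\to H^*(\h,C^\infty(\M))$ is an isomorphism;
\item[(d)] condition \textup{(D)} holds.
\end{itemize}
If $\h$ is spanned by vectors with real algebraic coordinates, these properties are also equivalent to \textup{(I)}, and to the system being GH.
\end{theorem}

\subsection{Earlier work and applications}

The conditions in the Conjecture imply (I). Indeed, let $m\ne0$ be rational and let $j$ be the largest index with $m|_{\nil_j}\ne0$. They provide $V\in\h\cap\nil_j$ with $m(V)\ne0$, and $m(\Ad(x)V)=m(V)$ for all $x$. So Theorem~\ref{th:system} contains the sufficiency half of the Conjecture. The necessity half fails.

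\begin{theorem}\label{th:rank}
If the system is GH and $\dim\h\le2$, then $k\le2$. On the other hand, for every $k\ge2$ there are three commuting invariant vector fields on a $k$-step nilmanifold which satisfy \textup{(D)} and for which $\h\cap\nil_3=0$.
\end{theorem}

The evidence for the Conjecture reported in \cite{Da,DTW} concerns special coadjoint orbits, in particular flat ones. We point out that the wording above has degenerate exceptions even in step two. On the product of the Heisenberg algebra $[X,Y]=Z$ with a line $\R W$, the pair $X+\sqrt2Y$, $Z+\sqrt2W$ is GH and $\h\cap\nil_2=0$. Theorem~\ref{th:rank} does not depend on the wording, since it contradicts the inequality $r\ge k$.

The next result explains why a criterion in terms of linear algebra should not be expected.

\begin{theorem}\label{th:hilbert}
Consider the problem of deciding whether a system is GH, given the rational structure constants of $\nil$ and the real algebraic coordinates of the $X_i$. It is Turing equivalent to deciding whether polynomial equations over $\Z$ have a common rational solution. The same is true if one allows only commuting vector fields on $2$-step nilmanifolds.
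\end{theorem}

Actions of $\R^r$ with GH operator $\Delta$ are the subject of the higher rank Greenfield--Wallach problem \cite{Da,DTW}. Sandfeldt \cite{Sa} computed their cohomology, which covers (a)$\Rightarrow$(c) for abelian $\h$. He also proved that on a nilmanifold they are smoothly conjugate to actions by translations. Theorem~\ref{th:laplace} identifies the translation actions that occur, and so completes that classification.

Our starting point is the key idea of \cite{FF}. In an irreducible representation, two elements with a non-zero central bracket act as $d/dt$ and as multiplication by $t$. The equation is then solved by a quadrature, the only obstruction is an integral, and the estimates can be made uniform over the spectrum of $\M$. We apply this mechanism to all the variables of the representation in turn. The new difficulty is that the coefficient of $d/dt$ depends on the variables treated earlier, and may vanish. We handle it by first solving to high order along the zero set, in the spirit of the division of distributions \cite{Hor}. The main theorem of \cite{FF} is then what removes the higher small divisors from Theorem~\ref{th:system}.

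\section{Irreducible unitary representations}

\subsection{Kirillov's theory}

We refer to \cite{CG} for the following facts. A form $\lambda\in\nil^*$ determines an irreducible unitary representation $\pi_\lambda$, induced from the character $e^{2\pi\imath\lambda}$ of a polarizing subgroup. Its class depends only on the orbit $\Orb=\{\lambda\circ\Ad(x):x\in N\}$, and every irreducible unitary representation arises in this way. There is a non-zero invariant measure $\beta_\Orb$ on $\Orb$ such that, for Schwartz functions $\phi$ on $N$,
\begin{equation}\label{eq:char}
\tr\pi_\lambda(\phi)=\int_\Orb\hat\phi\,d\beta_\Orb,\qquad
\hat\phi(\lambda)=\int_\nil\phi(\exp V)e^{2\pi\imath\lambda(V)}dV .
\end{equation}

For a unitary representation $\pi$ on $H$ and an integer $s\geq0$, we let $W^s(H)$ be the Sobolev space with norm
\[
\|f\|_s^2=\sum_{j\le s}\sum_{i_1,\dots,i_j}\|\pi(E_{i_1})\cdots\pi(E_{i_j})f\|^2,
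\]
and we put $C^\infty(H)=\bigcap_sW^s(H)$. These norms respect orthogonal sums of representations. On $L^2(\M)$ they are equivalent to the norms $\|\mathcal A^sf\|$, where $\mathcal A=(1-\sum E_i^2)^{1/2}$.

\subsection{Triangular operators}

An operator on $\R^d$ is \emph{triangular} if it has the form
\[
L=\sum_{j=1}^d\xi^j(y_1,\dots,y_{j-1})\,\partial_j+2\pi\imath\,p(y),
\]
with real polynomials $\xi^j$ and $p$. Its \emph{symbol} is $\sigma_L(y,\eta)=\sum\xi^j\eta_j+p$. Triangular operators form a real Lie algebra. We write $y=(t,y')$ with $t=y_1$. If $L$ has no $\partial_t$ term, its restriction $L|_{t=0}$ is a triangular operator on $\R^{d-1}$.

\begin{lemma}\label{lem:straight}
Let $L_0$ be triangular with $\xi^1=1$. Then $L_0$ is conjugate to $\partial_t$ by a transformation
\[
f\longmapsto e^{2\pi\imath Q_0(y)}f\big(y_1,\,y_2+Q_2(y_1),\dots,y_d+Q_d(y_1,\dots,y_{d-1})\big),
\]
where the $Q_j$ are real polynomials vanishing on $t=0$. The inverse has the same form, and the coefficients of both are polynomials in those of $L_0$. The conjugation preserves triangular operators. It also preserves those without a $\partial_t$ term, and it does not change their restrictions to $t=0$.
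\end{lemma}

\begin{proof}
For $j=2,\dots,d$ in turn, replace the coordinate $y_j$ by $y_j-\int_0^t\xi^j\,dt$. This removes the $\partial_j$ term. Then remove $p$ by means of the factor $\exp(-2\pi\imath\int_0^tp\,dt)$. Each of these steps has the stated properties.
\end{proof}

\subsection{Adapted representations}

We iterate the construction of \cite[\S2.3]{FF} and keep track of sizes. The resulting models are classical; for their dependence on the orbit, compare \cite{Pe}. The \emph{height} of a rational number is the larger of the absolute values of its numerator and denominator.

\begin{lemma}\label{lem:model}
Suppose that the structure constants of $\nil$ and the numbers $\lambda(E_i)$ are rational, of height at most $\rho$, where $\rho\ge2$. Then $\pi=\pi_\lambda$ has a realization on $L^2(\R^d)$, $d\le n/2$, with smooth vectors $\Sch(\R^d)$, such that the following hold with $C=C(n)$.
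\begin{enumerate}
\item Each $\pi(E_i)$ is triangular, with polynomials of degree at most $C$ and coefficients at most $\rho^C$.
\item Each of the operators $y_j,\partial_j$ is a polynomial in the $\pi(E_i)$, of degree at most $C$ and with coefficients at most $\rho^C$.
\item The form $\Phi(y,\eta):V\mapsto\sigma_{\pi(V)}(y,\eta)$ always belongs to the orbit $\Orb$ of $\lambda$, and $\Phi(0,0)=\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $n$, the case $n\le1$ being clear. The vectors and bases chosen below are solutions of rational linear systems. By Cramer's rule they can be taken rational, of height at most $\rho^C$.

If $\lambda$ vanishes on a non-zero central element, we choose such an element and pass to the quotient. Otherwise the centre is a line $\R Z$ with $\lambda(Z)=1$. Choose a non-central $Y$ with $[\nil,Y]\subset\R Z$, and choose $X$ with $[X,Y]=Z$. The centralizer $\nil'$ of $Y$ is an ideal of codimension one, and $\pi$ is induced from the representation $\pi'$ attached to $\lambda|_{\nil'}$. Realize $\pi'$ in the variables $y'$ by the inductive hypothesis. After multiplying functions by a character of $t$, we have
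\begin{equation}\label{eq:induced}
\pi(X)=\partial_t+2\pi\imath\lambda(X),\qquad
\pi(V)=\pi'(e^{t\ad X}V)\quad(V\in\nil').
\end{equation}
This proves (1). Since $Y$ and $Z$ are central in $\nil'$, it also gives
\[
\pi(Y)=2\pi\imath(\lambda(Y)+t),\qquad
\pi'(V)=\sum_j\frac{(-t)^j}{j!}\,\pi\big((\ad X)^jV\big),
\]
and (2) follows. Properties (1) and (2) identify the smooth vectors with the Schwartz functions.

By \eqref{eq:induced} and induction, $\Phi(0,0)=\lambda$, and $\Phi(y,\eta)$ agrees on $\nil'$ with an element of $\Orb$. The group $\exp\R Y$ fixes the restriction of that element to $\nil'$ and moves its value on $X$ through all of $\R$. This proves (3).
\end{proof}

In such a realization put
\begin{equation}\label{eq:norm}
|f|_s=\max_{|\gamma|\le s}\ \sup\ (\rho+|y|)^s\,|\partial^\gamma f| .
\end{equation}
By (1), (2) and the Sobolev embedding, for each $s$ there are $s'$ and $C$, depending only on $n$ and $s$, such that
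\begin{equation}\label{eq:compare}
\|f\|_s\le C|f|_{s'},\qquad |f|_s\le C\rho^C\|f\|_{s'} .
\end{equation}
By approximation, and after increasing $s'$, each inequality holds whenever its right side is finite.

\section{The cohomological equation in representation}

\subsection{Families and test functions}

Let $\Omega$ be a countable disjoint union of open subsets of $\R^b$, where $b=0$ is allowed. Let $\rho:\Omega\to[1,\infty)$ be a weight. A smooth function on $\Omega$ is \emph{moderate} if it and each of its derivatives is $O(\rho^C)$, with $C$ depending on the derivative. A \emph{triangular family} is a triangular operator in $y\in\R^d$, of bounded degree, whose coefficients are moderate functions of $w\in\Omega$. It does not differentiate in $w$, so it commutes with functions of $w$.

Let $\Sch_s(\Omega)$ be the space of $C^s$ functions on $\Omega\times\R^d$ for which the norm \eqref{eq:norm} is finite, derivatives now being taken in both $w$ and $y$.

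\begin{definition}
A finite system of triangular families $L_i$ is \emph{solvable over $(\Omega,\rho)$} if for every $s\ge1$ there are $s'$ and $C$ such that each $f\in\Sch_{s'}(\Omega)$ can be written as $\sum L_iu_i$ with $|u_i|_s\le C|f|_{s'}$.
\end{definition}

Call a linear map \emph{regular} if for every $s$ it is bounded from some $\Sch_{s'}$ to $\Sch_s$. Triangular families, derivatives and multiplications by moderate functions are regular. So are the transformations of Lemma~\ref{lem:straight} and their inverses, when $L_0$ is a triangular family.

\subsection{Main estimate}

\begin{proposition}\label{prop:solve}
Suppose that for some $c,\tau>0$
\begin{equation}\label{eq:symbol}
\sum_i|\sigma_{L_i}(w,y,\eta)|\ge c\,(\rho(w)+|y|+|\eta|)^{-\tau}
\end{equation}
on $\Omega\times\R^{2d}$. Then the system $(L_i)$ is solvable over $(\Omega,\rho)$.
\end{proposition}

\begin{proof}
We argue by induction on $d$, for all $(\Omega,\rho)$ at once. If $d=0$, then $L_i=2\pi\imath p_i$ and $1/\sum p_j^2$ is moderate. We take $u_i=p_if/(2\pi\imath\sum p_j^2)$.

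Let $d\ge1$. Write $L_i=a_i(w)\partial_t+L_i^0$, where $L_i^0$ has no $\partial_t$ term, and set
\[
A=\sum a_i^2,\qquad \Omega^*=\{A\ne0\},\qquad \rho^*=\rho+A^{-1}.
\]

\smallskip\noindent\emph{Step 1: the system is solvable over $(\Omega^*,\rho^*)$.}
On $\Omega^*$ the function $1/A$ is moderate. The family $L_0=A^{-1}\sum a_iL_i$ has $\xi^1=1$, and the families $L_i^1=L_i-a_iL_0$ have no $\partial_t$ term. Put $L_{i,0}=L_i^1|_{t=0}$.

The symbol of $L_{i,0}$ at $(y',\eta')$ equals $\sigma_{L_i}(w,(0,y'),(\eta_1,\eta'))$, where $\eta_1$ is the value at which $\sigma_{L_0}$ vanishes. This value is bounded by a power of $\rho^*+|y'|+|\eta'|$. Hence the $L_{i,0}$ satisfy \eqref{eq:symbol} over $(\Omega^*,\rho^*)$, and they form a solvable system by induction.

By Lemma~\ref{lem:straight} we may assume that $L_0=\partial_t$, without changing the $L_{i,0}$. Expand
\[
L_i^1=\sum_{j=0}^Jt^jL_{i,j},
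\]
where the $L_{i,j}$ act on $y'$ alone. Fix $\theta\in C_c^\infty(\R)$ with $\int\theta=1$ and $\int t^j\theta=0$ for $1\le j\le J$. Given $f$, solve $\int f\,dt=\sum L_{i,0}v_i$. Then
\[
g=f-\sum L_i^1\big(\theta(t)v_i\big)
\]
has zero integral in $t$. Its primitive
\[
v_0=\int_{-\infty}^tg\,dt=-\int_t^\infty g\,dt
\]
satisfies $|v_0|_s\le C|g|_{s+2}$: use the first formula for $t\le0$ and the second for $t\ge0$. Thus $f=L_0v_0+\sum L_i^1(\theta v_i)$, with estimates of the required form. Finally, $L_0$ and the $L_i^1$ are combinations of the $L_j$ with moderate coefficients that depend only on $w$. These coefficients can be absorbed into the unknowns.

\smallskip\noindent\emph{Step 2: solution to high order along $A=0$.}
Regard the $L_i^0$ as triangular families in $y'$ over $\Omega\times\R$, with weight $\rho+|t|$. The test spaces are the same as before. Setting $\eta_1=0$ in \eqref{eq:symbol}, we see by induction that this system is solvable. Therefore
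\[
f=\sum L_i^0u_i=\sum L_iu_i+\sum a_i\,(-\partial_tu_i).
\]
We apply this again to the functions $-\partial_tu_i$, using that the $a_i$ commute with the $L_j$. After $M$ steps we obtain, for any $s_2$ and a suitable $s'$,
\begin{equation}\label{eq:taylor}
f=\sum L_iu_i+\sum_{|\alpha|=M}a^\alpha f_\alpha,\qquad
|u_i|_{s_2}+|f_\alpha|_{s_2}\le C|f|_{s'} .
\end{equation}

\smallskip\noindent\emph{Step 3: conclusion.}
Fix $s$. By Step 1 there is $s_1$ such that data in $\Sch_{s_1}(\Omega^*)$ have solutions in $\Sch_{s+2}(\Omega^*)$, with bounds. Take $M=3s_1$. The derivatives of $a^\alpha$ of order at most $s_1$ are $O(\rho^CA^{s_1})$. Hence multiplication by $a^\alpha$ is bounded from $\Sch_{s_2}(\Omega)$ to $\Sch_{s_1}(\Omega^*)$ for some $s_2\geq s$.

The last sum in \eqref{eq:taylor} therefore equals $\sum L_iv_i$ over $\Omega^*$, with $v_i$ bounded in $\Sch_{s+2}(\Omega^*)$ by $C|f|_{s'}$. All derivatives of $v_i$ of order at most $s+2$ are $O(A^2)$, and $A$ is smooth. So $v_i$, extended by zero, belongs to $\Sch_s(\Omega)$ with the same bound. Where $A=0$, both $\sum L_iv_i$ and the last sum in \eqref{eq:taylor} vanish. Thus $f=\sum L_i(u_i+v_i)$ everywhere.
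\end{proof}

\subsection{Obstructions}

We now show that an approximate zero of the symbols produces an approximately invariant distribution. For exact zeros, the construction of invariant distributions by integration is classical; see \cite{Fu}.

Fix a sequence $R_\nu\to\infty$. In this subsection all objects depend on $\nu$, which we omit. A sequence of numbers is \emph{moderate} if it is $O(R_\nu^C)$ for some $C$, and \emph{negligible} if it is $O(R_\nu^{-C})$ for every $C$. We use the same words for triangular operators of bounded degree, according to their coefficients. A finite system of moderate operators $L_i$ is \emph{involutive} if each $[L_i,L_j]$ is a linear combination of the $L_l$ with moderate real coefficients, plus a negligible operator. Here the norms $|\cdot|_s$ are taken with $\rho=1$.

\begin{proposition}\label{prop:obstruct}
Let $(L_i)$ be involutive, with every $\sigma_{L_i}(0,0)$ negligible. Along a subsequence, there are $f\in\Sch(\R^d)$, $D\in\Sch'(\R^d)$ and a fixed integer $s$ such that $D(f)=1$, every norm $|f|_{s'}$ is moderate, and
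\[
|D(u)|\le B\,|u|_s,\qquad |D(L_iu)|\le\varepsilon\,|u|_s\qquad(u\in\Sch(\R^d)),
\]
with $B$ moderate and $\varepsilon$ negligible.

If the $L_i$ do not depend on $\nu$, span a Lie algebra, and have $\sigma_{L_i}(0,0)=0$, then there is $D\ne0$ with $D\circ L_i=0$ for all $i$.
\end{proposition}

\begin{proof}
For $d=0$ take $D=f=1$. For $d\geq1$ write $L_i=a_i\partial_t+L_i^0$ as before.

Suppose first that all the $a_i$ are negligible. Then $[L_i,L_j]-[L_i^0,L_j^0]$ is negligible, so the operators $L_i^0|_{t=0}$ satisfy the hypotheses in dimension $d-1$. Let $D',f'$ be given by induction, and put
\[
D(u)=D'(u(0,\cdot)),\qquad f=e^{-t^2}f'.
\]
Then $D(L_iu)=a_iD'(\partial_tu(0,\cdot))+D'(L_i^0|_{t=0}\,u(0,\cdot))$, which satisfies the required bound.

Otherwise, after renumbering and passing to a subsequence, $1/a_1$ is moderate. Put $L_0=L_1/a_1$, $L_i^1=L_i-a_iL_0$ and $L_{i,0}=L_i^1|_{t=0}$. The symbols of the $L_{i,0}$ are negligible at the origin. Conjugate $L_0$ to $\partial_t$ by Lemma~\ref{lem:straight}. This preserves moderate and negligible operators, and it changes the norms only by moderate factors and a fixed loss in the index. Expand $L_i^1=\sum_jt^jL_{i,j}$.

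The brackets $[L_i^1,L_j^1]$ and $[\partial_t,L_i^1]$ have no $\partial_t$ term. So when they are expressed in terms of $L_0$ and the $L_l^1$, the coefficient of $L_0$ is negligible. It follows that the system $(L_{i,0})$ is involutive. It also follows that each operator
\[
j!\,L_{i,j}=\big((\ad\partial_t)^jL_i^1\big)\big|_{t=0}
\]
is a moderate combination of the $L_{l,0}$, up to a negligible operator. Let $D',f'$ be given by induction for $(L_{i,0})$, and put
\[
D(u)=D'\Big(\int u\,dt\Big),\qquad f=e^{-\pi t^2}f'.
\]
Then $D(L_0u)=0$, while $D(L_i^1u)=\sum_jD'(L_{i,j}\int t^ju\,dt)$ satisfies the required bound. The same is therefore true of $D(L_iu)$.

The last assertion is proved by the same induction, with ``negligible'' replaced by ``zero''.
\end{proof}

\section{Global hypoellipticity on nilmanifolds}

\subsection{The spectrum of a nilmanifold}

Fix a decomposition of $L^2_0(\M)$, the space of functions of zero average, into irreducible subspaces $H_\pi$. We call them the \emph{components}.

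By the Howe--Richardson theorem \cite{Ho,Ri}, a representation occurs in $L^2(\M)$ if it is induced from a rational polarizing subgroup by a character that is trivial on its intersection with $\Gamma$. Rational forms have rational polarizations. Hence $\pi_m$ occurs among the components for every $m\in\Lambda\setminus\{0\}$.

For a converse, choose a subgroup $\Gamma_0$ of finite index in $\Gamma$ such that $\log\Gamma_0$ is an additive lattice \cite{Mo}. Its dual lattice $\Lambda_0$ is invariant under $\Gamma_0$ and contains $\Lambda$ with finite index. The next lemma is a quantitative form of an argument of Moore \cite{Mo}.

\begin{lemma}\label{lem:spectrum}
The orbit of each component $H_\pi$ contains a form $m\in\Lambda_0\setminus\{0\}$ such that
\[
\|m\|\,\|f\|_s\le C_s\|f\|_{s+n+1}\qquad(f\in C^\infty(H_\pi)),
\]
with $C_s$ independent of the component.
\end{lemma}

\begin{proof}
Let $F$ be a bounded fundamental domain for $\Gamma_0$. The trace of a Schwartz function $\phi$ on $L^2(\Gamma_0\backslash N)$ is $\int_F\sum_{\gamma\in\Gamma_0}\phi(x^{-1}\gamma x)\,dx$. By Poisson summation this is a constant multiple of
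\[
\int_F\sum_{m\in\Lambda_0}\hat\phi(m\circ\Ad(x))\,dx .
\]
By \eqref{eq:char} it is also the sum of the integrals $\int\hat\phi\,d\beta_\Orb$ over the irreducible summands of $L^2(\Gamma_0\backslash N)$. Since $\hat\phi$ is an arbitrary Schwartz function, the two positive measures on $\nil^*$ so defined are equal. For the orbit $\Orb$ of $H_\pi$, we get
\begin{equation}\label{eq:measure}
\beta_\Orb\le C\int_F\sum_{m\in\Lambda_0\cap\Orb}\delta_{m\circ\Ad(x)}\,dx .
\end{equation}
In particular $\Lambda_0\cap\Orb$ is not empty. Let $m$ be a shortest element.

Let $\mu\geq1$ be the least eigenvalue of $\mathcal A$ on $H_\pi$, with unit eigenvector $f_0$. Then $\|\pi(\exp V)f_0-f_0\|\le\mu\|V\|$. Let $\psi\ge0$ be a fixed bump function on $\nil$, rescaled to have integral one and support in the ball of radius $1/(2\mu)$. Regard it as a function on $N$, and put $\phi=\psi^**\psi$. We have
\[
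\tr\pi(\phi)\ge\|\pi(\psi)f_0\|^2\ge\tfrac14 .
\]
Integration by parts gives $|\hat\phi(\lambda)|\le C(\mu/\|\lambda\|)^{n+1}$. So \eqref{eq:char} and \eqref{eq:measure} yield
\[
\tfrac14\le C\mu^{n+1}\sum_{m'\in\Lambda_0,\ \|m'\|\ge\|m\|}\|m'\|^{-n-1}\le C\mu^{n+1}\|m\|^{-1}.
\]
The lemma follows, because $\mathcal A\ge\mu$ on $H_\pi$.
\end{proof}

\subsection{Diophantine subalgebras}

\begin{lemma}\label{lem:dioph}
\textup{(1)} If \textup{(I)} holds, then $\lambda|_\h\ne0$ for every $\lambda$ in the orbit of a component. If \textup{(D)} holds, then $\|\lambda|_\h\|\ge c\|\lambda\|^{-\tau}$ for all such $\lambda$, with fixed $c,\tau>0$.

\textup{(2)} If \textup{(D$_0$)} holds, then it holds for some line $\R X\subset\h$.

\textup{(3)} If $\h$ is spanned by vectors with real algebraic coordinates, then \textup{(I)} implies \textup{(D)}.
\end{lemma}

\begin{proof}
(1) By Lemma~\ref{lem:spectrum} and the invariance of $\Lambda_0$, we can write $\lambda=m\circ\Ad(x)$ with $m\in\Lambda_0\setminus\{0\}$ and $x\in F$. A fixed multiple of $m$ lies in $\Lambda$, and $\|m\|$ is comparable to $\|\lambda\|$. Both assertions follow.

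(2) Let $m$ be as in (D$_0$). The set of $X$ in the unit ball of $\h$ with $|m(X)|\le\|m\|^{-\tau-n-1}$ has measure $O(\|m\|^{-n-1})$. These measures are summable. So almost every $X$ lies in only finitely many of the sets, and in none of the hyperplanes $m=0$.

(3) Use coordinates in which $\Lambda=\Z^n$, and let $K$ be the exponential of a cube with integer vertices. Let $V_i$ be a basis of $\h$ with algebraic coordinates. The graph of
\[
\delta(m)=\min_{x\in K}\sum_im(\Ad(x)V_i)^2\qquad(m\in\R^n)
\]
is definable over $\Q$. By quantifier elimination, it is described by sign conditions on finitely many integer polynomials $Q_j(m,z)$. For each $m$, some $Q_j(m,\cdot)$ vanishes at $\delta(m)$ without vanishing identically. Otherwise all the signs would be constant near $z=\delta(m)$.

For $m\in\Z^n\setminus\{0\}$, condition (I) gives $\delta(m)>0$. Thus $\delta(m)$ is a non-zero root of a non-zero integer polynomial with coefficients $O(\|m\|^C)$. Hence $\delta(m)\ge c\|m\|^{-C}$.
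\end{proof}

\subsection{Uniform estimates}

Say that a closed $N$-invariant subspace $H\subset L^2(\M)$ has property (P) if the following holds. For each $s\geq1$ there are $s'$ and $C$ such that every $f\in W^{s'}(H)$ equals $\sum X_iu_i$, with $u_i\in W^s(H)$ and $\|u_i\|_s\le C\|f\|_{s'}$.

Every element of $\h$ has the form $\sum X_iD_i$ with $D_i$ in the enveloping algebra. So (P) is unchanged if the $X_i$ are replaced by a basis $V_i$ of $\h$.

\begin{lemma}\label{lem:P}
If \textup{(I)} holds, then each component has property \textup{(P)}. If \textup{(D)} holds, then $L^2_0(\M)$ has property \textup{(P)}.
\end{lemma}

\begin{proof}
Realize each component by Lemma~\ref{lem:model}, using the form $m$ of Lemma~\ref{lem:spectrum} and $\rho=C_0(1+\|m\|)$ for a large fixed $C_0$. By Lemma~\ref{lem:spectrum}, the factor $\rho^C$ in \eqref{eq:compare} can be removed by increasing $s'$. The norms $|\cdot|_s$ and $\|\cdot\|_s$ therefore define the same scale, uniformly over the components. The symbol of $\pi(V_i)$ is $\Phi(y,\eta)(V_i)$.

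Assume (I). By Lemma~\ref{lem:dioph}(1), the polynomial $\sum_i\Phi(y,\eta)(V_i)^2$ has no real zero. A polynomial without real zeros is bounded below in modulus by a positive multiple of a negative power of $1+|y|+|\eta|$; see \cite{Hor}. Apply Proposition~\ref{prop:solve} with $\Omega$ a single point.

Assume (D). For each $d\le n/2$, let $\Omega$ be the discrete set of components realized on $\R^d$, with the weight $\rho$. By Lemma~\ref{lem:model}(1), the $\pi(V_i)$ are triangular families, and $\|\Phi(y,\eta)\|$ is bounded by a fixed power of $\rho+|y|+|\eta|$. Lemma~\ref{lem:dioph}(1) now gives \eqref{eq:symbol}. So Proposition~\ref{prop:solve} gives (P) in every component, with the same $s'$ and $C$. Take the orthogonal sum of the solutions.
\end{proof}

\begin{lemma}\label{lem:heat}
If $H$ has property \textup{(P)}, then $\Delta$ is bijective on $C^\infty(H)$ and $H^*(\h,C^\infty(H))=0$.
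\end{lemma}

\begin{proof}
Let $G$ be the free $k$-step nilpotent Lie group on $r$ generators. It acts on $H$ through the homomorphism which sends these generators to the $X_i$. The heat kernel $p_t$ of its sub-Laplacian is the normalized dilate by $\sqrt t$ of a Schwartz function \cite[Chapter 1]{FS}. The operators $P_t=\int_Gp_t(x)\pi(x)\,dx$ satisfy $P_0=1$ and $\frac d{dt}P_t=-\Delta P_t=-P_t\Delta$ on $C^\infty(H)$.

Since $\Ad$ is polynomial, $\|P_tf\|_s\le C_s(1+t)^{C_s}\|f\|_s$. Integration by parts on $G$ and scaling give
\[
\|P_tX_{i_1}\cdots X_{i_j}u\|\le C_j\,t^{-j/2}\|u\| .
\]
Applying (P) $j$ times, we find that $\|P_tf\|=O(t^{-j/2})$ for every $j$ and every $f\in C^\infty(H)$. By the inequality $\|v\|_s^2\le C\|v\|\,\|v\|_{2s}$, all the norms $\|P_tf\|_s$ decay faster than any power of $t$. So $\int_0^\infty P_t\,dt$ is a two-sided inverse of $\Delta$.

Let $\mathcal L_X$ be the action of $X\in\h$ on the complex $\bigwedge^*\h^*\otimes C^\infty(H)$. By Cartan's formula, $-\sum\mathcal L_{X_i}^2$ is a chain map homotopic to zero. Since $\h$ acts nilpotently on $\bigwedge^*\h^*$, this map is a triangular matrix with diagonal entries $\Delta$. It is therefore bijective, and the cohomology vanishes.
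\end{proof}

\subsection{Proof of Theorems \ref{th:dist}, \ref{th:system} and \ref{th:laplace}}

We shall use the following observation.
\begin{equation}\label{eq:const}
\text{If all invariant distributions are smooth, then they are constant.}
\end{equation}
Indeed, they then form a closed subspace of $L^2(\M)$ consisting of smooth functions. This subspace is finite dimensional, by the closed graph and Rellich theorems. It is also an algebra, so each of its elements takes finitely many values and is constant.

\begin{proof}[Proof of Theorem \ref{th:dist}]
Assume (I). By Lemma~\ref{lem:P}, an invariant distribution vanishes on $C^\infty(H_\pi)$ for every component. Hence it is a multiple of the Haar measure.

If (I) fails, some $m\in\Lambda\setminus\{0\}$ vanishes on some $\Ad(x)\h$. Realize $\pi_m$ by Lemma~\ref{lem:model}. The operators $\pi_m(\Ad(x)V_i)$ span a Lie algebra, and their symbols vanish at the origin. Proposition~\ref{prop:obstruct} gives a non-zero distribution invariant under $\Ad(x)\h$. Compose it with $\pi_m(x)$ and with the projection onto a component of class $\pi_m$. The result is a non-zero invariant distribution on $\M$ which vanishes on constants.
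\end{proof}

\begin{proof}[Proof of Theorem \ref{th:system}]
Suppose that the system is GH. Then (I) follows from \eqref{eq:const} and Theorem~\ref{th:dist}. If (D$_0$) failed, there would be distinct $m_\nu\in\Lambda$, vanishing on $\nil_2$, with $\|m_\nu|_\h\|\le\|m_\nu\|^{-\nu}$. The distribution $u=\sum_\nu e^{2\pi\imath m_\nu\circ\log}$ would not be smooth, although all the $X_iu$ would be.

Conversely, assume (I) and (D$_0$), and choose $X\in\h$ by Lemma~\ref{lem:dioph}(2). We use the main theorem of \cite{FF} in the following form, which is classical for $k=1$. \emph{If $\R X$ satisfies \textup{(D$_0$)}, then the flow of $X$ is ergodic, and every smooth function annihilated by all $X$-invariant distributions equals $Xv$ for some smooth $v$.}

Let $u$ be a distribution with all $X_iu$ smooth. Then $f=Xu$ and $\Delta u$ are smooth. Let $u_\pi$ be the projection of $u$ to a component. By Lemmas~\ref{lem:P} and~\ref{lem:heat}, $\Delta$ is bijective on $C^\infty(H_\pi)$. By duality it is injective on distribution vectors. Since $\Delta u_\pi$ is smooth, so is $u_\pi$.

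The series $f=\sum_\pi Xu_\pi$ converges in $C^\infty(\M)$, so every $X$-invariant distribution vanishes on $f$. Hence $f=Xv$ with $v$ smooth. Each $u_\pi-v_\pi$ is a smooth $X$-invariant function of zero average, and so is zero by ergodicity. Thus $u-v$ is constant, and $u$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:laplace}]
Write $C_0^\infty$ for the smooth functions of zero average.

\emph{(d) implies (a) and (c).} By Lemmas~\ref{lem:P} and~\ref{lem:heat}, $\Delta$ is bijective on $C_0^\infty$ and $H^*(\h,C_0^\infty)=0$. The second fact is (c). If $\Delta u$ is smooth, choose a smooth $v$ with $\Delta v=\Delta u$. Then $u-v$ annihilates $\Delta C_0^\infty=C_0^\infty$, so it is constant.

\emph{(c) implies (b).} Since $\h$ is unimodular, the top cohomology of $C_0^\infty$ is $C_0^\infty/\sum X_iC_0^\infty$.

\emph{(a) implies (b).} This is a standard argument; compare \cite{CC}. Distributions in the kernel of $\Delta$ are smooth. They are then invariant, because $\langle\Delta u,u\rangle=\sum\|X_iu\|^2$. By \eqref{eq:const} they are constant. The closed graph theorem gives, for each $s\ge1$, an estimate
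\[
\|u\|_s\le C(\|\Delta u\|_{s'}+\|u\|).
\]
By compactness, the term $\|u\|$ can be omitted on $C_0^\infty$. So the range of $\Delta$ on smooth functions is closed. By the Hahn--Banach theorem it equals $C_0^\infty$, and (b) follows.

\emph{(b) implies (d).} By the open mapping theorem, for each $s$ there are $s'$ and $C$ such that every $f\in C_0^\infty$ equals $\sum V_iu_i$, with smooth $u_i$ and $\|u_i\|_s\le C\|f\|_{s'}$. By projection, the same holds within each component. By translation, it holds for the basis $\Ad(x)V_i$, uniformly for $x$ in a compact set.

Suppose that (D) fails. There are $m_\nu\in\Lambda\setminus\{0\}$ and a bounded sequence $x_\nu\in N$ such that
\[
\|m_\nu|_{\Ad(x_\nu)\h}\|\le R_\nu^{-\nu},\qquad R_\nu=\nu+\|m_\nu\| .
\]
Realize $\pi_{m_\nu}$ by Lemma~\ref{lem:model} with $\rho=C_0R_\nu$, and pass to a subsequence on which $d$ is constant. The operators $L_i=\pi_{m_\nu}(\Ad(x_\nu)V_i)$ are moderate and involutive. Their symbols at the origin are negligible.

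Take $D$, $f$ and $s$ from Proposition~\ref{prop:obstruct}. By the preceding estimate and \eqref{eq:compare}, we have $f=\sum L_iu_i$ with $|u_i|_s$ moderate. Then $1=D(f)=\sum D(L_iu_i)$ is negligible, a contradiction.

The last assertion follows from Lemma~\ref{lem:dioph}(3) and Theorem~\ref{th:system}.
\end{proof}

\section{Examples}

\subsection{Restriction of scalars}

We use a standard construction. Let $\K=\Q(\sqrt2)$, with conjugation $z\mapsto\bar z$. Let $\g$ be a real nilpotent Lie algebra with a given rational basis, and let $\g_\K$ be the $\K$-span of that basis. Put $\nil=\g\oplus\g$, with rational structure $\{(V,\bar V):V\in\g_\K\}$. By Mal'cev's theorem, this structure comes from a lattice in $N$. The rational forms on $\nil$ are
\[
(V,V')\longmapsto\ell(V)+\bar\ell(V'),\qquad \ell\in\g_\K^* .
\]

\subsection{Proof of Theorem \ref{th:rank}}

\emph{Rank three.} Let $\g$ have basis $T,Y_0,\dots,Y_{k-1}$. Its only non-zero brackets are $[T,Y_j]=Y_{j+1}$ for $j<k-1$. Let $\mathfrak a$ be the abelian ideal spanned by the $Y_j$. For $\theta\ne0$, let $\h\subset\g\oplus\g$ be spanned by the commuting vectors
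\[
(Y_0,0),\qquad (e^{\theta\ad T}Y_0,0),\qquad (0,T).
\]
The step is $k$. The space $\h\cap\nil_2$ is spanned by $(\theta Y_1+\frac12\theta^2Y_2+\cdots,0)$, so $\h\cap\nil_3=0$.

Suppose that the rational form given by $\ell$ vanishes on $\Ad(x)\h$. On the first copy of $\mathfrak a$, the map $\Ad(x)$ equals $e^{t_0\ad T}$ for some real $t_0$. Hence the polynomial
\[
P(t)=\ell(e^{t\ad T}Y_0)=\sum_{j<k}\ell(Y_j)\,t^j/j!\ \in\K[t]
\]
vanishes at $t_0$ and at $t_0+\theta$. If $P\ne0$, then $\theta$ is algebraic of degree at most $2(k-1)^2$ over $\Q$.

Take $\theta=2^{1/(2k^2)}$, which has degree $2k^2$. Then $P=0$, so $\ell$ and $\bar\ell$ vanish on $\mathfrak a$. The third vector now gives $\bar\ell(T)=0$, and so $\ell=0$. This proves (I), and (D) follows from Lemma~\ref{lem:dioph}(3).

\smallskip
\emph{Rank at most two.} Condition (I) passes to quotients by rational ideals. It also has the following consequence:
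\begin{equation}\label{eq:radical}
\text{for each }\lambda\in\h^\perp\text{ there is }V\in\h\setminus\{0\}\text{ with }\lambda([V,\nil])=0 .
\end{equation}
Otherwise the coadjoint action $N\times\h^\perp\to\nil^*$ would be a submersion at $(e,\lambda)$. Its image would then contain a non-zero rational form.

Suppose that (I) holds, $\dim\h\le2$ and $k\ge3$. Divide by a rational ideal which contains $\nil_4$ and is maximal among those not containing $\nil_3$. We may then assume that $k=3$ and that the centre is the line $\nil_3=\R Z$. Choose a rational $Y\in\nil_2\setminus\R Z$. Its centralizer $\nil'$ is a rational hyperplane containing $\nil_2$. By (I), the space $\h\cap\nil'$ has dimension at most one.

Assume that $Z\notin\h$. Then the forms $\lambda\in\h^\perp$ with $\lambda(Z)\ne0$ are dense in $\h^\perp$. For each of them, the vector in \eqref{eq:radical} commutes with $Y$. So $\h\cap\nil'=\R V$ for some $V\neq0$, and
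\[
[V,\nil]\subset\h\cap\nil_2\subset\R V .
\]
By nilpotency $V$ is central, which contradicts $Z\notin\h$.

Therefore $Z\in\h$. The image of $\h$ in the non-abelian algebra $\nil/\R Z$ has dimension at most one. By \eqref{eq:radical} it is a non-zero ideal, so it is central. It thus lies in a proper rational subspace, contrary to (I). \qed

\begin{remark}
Let $k\ge3$, and let $\theta$ be a Liouville number in the rank three example. Condition (I) still holds, because $\theta$ is transcendental. Condition (D$_0$) does not depend on $\theta$. However, the polynomials $P(t)=t(qt-p)$, with $p/q$ close to $\theta$ and $\ell(T)=0$, violate (D). So this system is GH while its sum of squares is not.
\end{remark}

\subsection{Proof of Theorem \ref{th:hilbert}}

By Theorem~\ref{th:laplace}, we have to decide (I). This condition fails exactly when the set
\[
\{m\in\nil^*\setminus\{0\}: m\text{ vanishes on }\Ad(x)\h\text{ for some }x\in N\}
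\]
has a rational point. Quantifier elimination describes this set, effectively, by equations and strict inequalities over $\Z$. At a rational point, $P>0$ holds if and only if $P\cdot(z_1^2+\dots+z_4^2)=1$ has a rational solution. This gives one reduction.

For the other, we may introduce new variables and assume that the given equations in $t_1,\dots,t_b$ have the form
\begin{equation}\label{eq:quad}
c_0+\sum_jc_jt_j+\sum_{j,l}c_{jl}t_jt_l=0 .
\end{equation}
Introduce unknowns $\xi_0,\dots,\xi_b$. Consider the equations $\xi_j-t_j\xi_0=0$ for $1\le j\le b$, together with one equation
\[
c_0\xi_0+\sum_jc_j\xi_j+\sum_{j,l}c_{jl}t_j\xi_l=0
\]
for each equation \eqref{eq:quad}. This new system has a rational solution with $\xi\ne0$ if and only if the original one has a rational solution. Regard $\xi$ as a linear form on a space $\mathfrak z$ with basis $Z_0,\dots,Z_b$. The new system then reads
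\begin{equation}\label{eq:bilinear}
\xi(U_i)+\sum_jt_j\,\xi(W_{ij})=0\qquad(1\le i\le e),
\end{equation}
for certain rational vectors $U_i,W_{ij}\in\mathfrak z$.

Let $\g$ have basis $T_1,\dots,T_b$, $Y_1,\dots,Y_e$, $Z_0,\dots,Z_b$, with $[T_j,Y_i]=W_{ij}$ and all other brackets zero. It has step two. Let $\h\subset\g\oplus\g$ be spanned by the commuting vectors
\[
(Y_i+\sqrt3\,U_i,\,0),\qquad (0,T_j),\qquad (Z_l,-Z_l).
\]
We claim that (I) fails if and only if \eqref{eq:bilinear} has a rational solution with $\xi\ne0$.

Given such a solution $(t,\xi)$, extend $\xi$ to a form $\ell$ which vanishes on the $T_j$ and the $Y_i$. The corresponding rational form on $\nil$ vanishes on $\Ad(x)\h$ for $x=(\exp(\sqrt3\sum t_jT_j),1)$.

Conversely, suppose that the form given by $\ell\ne0$ vanishes on some $\Ad(x)\h$. The vectors $(Z_l,-Z_l)$ show that $\xi=\ell|_{\mathfrak z}$ is rational. The first group of vectors shows that the linear system
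\[
\sum_jt_j\,\xi(W_{ij})=-\ell(Y_i)-\sqrt3\,\xi(U_i)
\]
has a real solution. If $\xi=0$, then all the $\ell(Y_i)$ vanish, and the vectors $(0,T_j)$ give $\ell=0$. So $\xi\ne0$.

Every rational linear relation among the rows of the matrix $(\xi(W_{ij}))$ holds among the right sides. Since $1$ and $\sqrt3$ are independent over $\K$, it also holds among the numbers $\xi(U_i)$. Hence \eqref{eq:bilinear} has a rational solution $t$. This proves the claim and the theorem. \qed

\end{document}
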